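\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{example}{Example}[section]

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}

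\begin{document}

\title[Uniform embeddings and collapsing]{Local deformation of uniform embeddings and collapsing of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05; 58D10, 57N37, 53C23, 57N20}
\keywords{Uniform embedding, Group of uniform homeomorphisms, Collapsing, Concordance}

\begin{abstract}
We extend Yagasaki's local deformation theorem for uniform embeddings from covering spaces of compact manifolds to all metric manifolds with an equi-uniform atlas, and we prove a converse for Riemannian manifolds. On a complete manifold of bounded curvature the deformation theorem holds if and only if the injectivity radius is positive. Under a lower sectional curvature bound alone, it holds whenever the volumes of unit balls are bounded away from zero, and this condition is necessary in dimensions $n\leq4$ and $n\geq10$. We also show that the group of bounded uniform homeomorphisms of $\IR^n$ is homeomorphic to $\ell_\infty$ exactly when the homeomorphism group of $S^n$ is an ANR. This proves Yagasaki's conjecture for the plane.
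\end{abstract}

\maketitle

\section{Introduction}

This paper asks on which metric manifolds the local deformation theorem of \v Cernavski\u\i\ \cite{Ce} and Edwards--Kirby \cite{EK} remains true for uniform embeddings.

An embedding of metric spaces is \emph{uniform} if it and its inverse are uniformly continuous. A family of embeddings is \emph{equi-uniform} if all its members and their inverses have a common modulus of uniform continuity. For subsets $W,Y$ of a metric manifold $(M,d)$, we write $\E^u_\ast(W,M;Y)$ for the space of uniform embeddings $h:W\to M$ which fix $W\cap Y$ pointwise and are proper, meaning that $h^{-1}(\partial M)=W\cap\partial M$. The group of uniform homeomorphisms of $M$ is denoted by $\HH^u(M)$. Both spaces carry the topology of the sup-metric. A \emph{uniform neighborhood} of a set is one which contains its $\delta$-neighborhood for some $\delta>0$.

\begin{defn}[\cite{Ya2}]
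A metric manifold $M$ has the \emph{local deformation property} (LD) if the following holds whenever $W'\subset W$ are uniform neighborhoods of a set $X$ and $Y$ is a uniform neighborhood of a set $Z$. The inclusion $i_W$ has a neighborhood $\W$ in $\E^u_\ast(W,M;Y)$ with a homotopy $\phi:\W\times[0,1]\to\E^u_\ast(W,M;Z)$ such that, for all $h$ and $t$,
\begin{itemize}
\item[(i)] $\phi_0(h)=h$ and $\phi_t(i_W)=i_W$;
\item[(ii)] $\phi_1(h)=\id$ on $X$;
\item[(iii)] $\phi_t(h)=h$ on $W-W'$, and $\phi_t(h)(W)=h(W)$;
\item[(iv)] $\phi_t(h)$ fixes $W\cap\partial M$ pointwise if $h$ does.
\end{itemize}
\end{defn}

The main theorem of T.~Yagasaki's paper \cite{Ya1} states that metric covering spaces of compact manifolds have (LD). In \cite{Ya2} he extended it to manifolds with a locally geometric group action and to certain cone ends. These results are derived from the symmetries of $M$ or of a model space. Our first theorem needs no symmetry. Let $B$ be the closed unit ball of $\IR^n$.

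\begin{defn}\label{def_UE}
A metric $n$-manifold $M$, possibly with boundary, is \emph{uniformly Euclidean} if there are $r>0$ and an equi-uniform family of embeddings $\theta_a:B\to M$ $(a\in M)$ such that $\theta_a(B)$ contains the open $r$-ball about $a$.
\end{defn}

\begin{theorem}\label{thm_LD}
Every uniformly Euclidean manifold $M$ has {\rm (LD)}. In particular, $\HH^u(M)$ is locally contractible.
\end{theorem}

\begin{example}
(1) A metric covering space of a compact manifold $N$ is uniformly Euclidean, so Theorem~\ref{thm_LD} contains \cite[Theorem 1.1]{Ya1}. Indeed, cover $N$ by the interiors of finitely many small closed $n$-cells and take all their isometric lifts. The radius $r$ is supplied by \cite[Lemma 2.1]{Ya1}.

(2) A metric manifold with a cocompact group of isometries, discrete or not, is uniformly Euclidean. Here one takes the translates of finitely many cells.
\end{example}

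Our main theorem shows that for Riemannian manifolds (LD) is governed by a single geometric quantity, the volume of the unit balls $O_1(x)$.

\begin{theorem}\label{thm_main}
Let $M$ be a complete connected Riemannian $n$-manifold whose sectional curvature is bounded below. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\inf_{x\in M}\vol O_1(x)>0$;
\item[(b)] $M$ is uniformly Euclidean;
\item[(c)] $M\times\IR^2$ has {\rm (LD)}.
\end{itemize}
They imply
\begin{itemize}
\item[(d)] $M$ has {\rm (LD)}.
\end{itemize}
All four conditions are equivalent if $n\leq4$, or if $n\geq10$, or if the sectional curvature is also bounded above.
\end{theorem}

For bounded curvature, (a) is equivalent to a positive lower bound on the injectivity radius \cite{CGT}. A Riemannian covering of a closed manifold has bounded curvature, and within that class we obtain the exact range of Yagasaki's theorem in every dimension.

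\begin{corollary}
A complete connected Riemannian manifold of bounded sectional curvature has {\rm (LD)} if and only if its injectivity radius is positive.
\end{corollary}

The implication (a) $\Rightarrow$ (b) rests on Perelman's stability theorem. If (a) fails, then $M$ contains regions $F\times[-1,1]^k$ of a definite size with arbitrarily small closed fibers $F$. A homotopically nontrivial symmetry of $F$ contradicts (LD) at once. Since $F$ need not have such a symmetry, in general we obtain the obstruction from surgery and concordance theory.

\begin{remark}
We do not prove (d) $\Rightarrow$ (a) for $5\leq n\leq9$ without an upper curvature bound. The proof shows that in a counterexample the fibers $F$ would be non-aspherical, with $k=1$ and $4\leq\dim F\leq8$, or with $k=2$ and $\dim F=4$. The restriction comes only from the dimension bounds in Theorem~\ref{thm_stab}.
\end{remark}

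Next we turn to the topological type of $\HH^u(M)$. Let $\HH^u(\IR^n)_b$ be the open subgroup of $\HH^u(\IR^n)$ formed by the elements at finite distance from the identity. It is contractible \cite[Example 1.1]{Ya1}, and Yagasaki conjectured that it is homeomorphic to $\ell_\infty$ \cite[Conjecture 1.1]{Ya1}. The case $n=1$ is proved in \cite{MSYY}.

\begin{theorem}\label{thm_type}
Let $M$ be a noncompact uniformly Euclidean $n$-manifold without boundary. Then $\HH^u(M)$ is an $\ell_\infty$-manifold if and only if the homeomorphism group $\HH(S^n)$ is an ANR.
\end{theorem}

Luke and Mason \cite{LM} proved that $\HH(S^2)$ is an ANR, and a contractible $\ell_\infty$-manifold is homeomorphic to $\ell_\infty$ (see \cite{Sa}). Hence we have the following.

\begin{corollary}
The group $\HH^u(\IR^2)_b$ is homeomorphic to $\ell_\infty$. For each $n$, Yagasaki's conjecture is equivalent to the assertion that $\HH(S^n)$ is an ANR.
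\end{corollary}

Section 2 collects the tools for handling infinitely many charts at once. Theorems \ref{thm_LD}, \ref{thm_main} and \ref{thm_type} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries}

\subsection{Conventions}

Maps are continuous. Manifolds are separable and metrizable and have positive dimension, and Riemannian manifolds have no boundary. The open and closed $\delta$-neighborhoods of a set $A$ are written $O_\delta(A)$ and $C_\delta(A)$. A set is \emph{$\delta$-discrete} if its distinct points are at distance at least $\delta$.

We write $\mathcal C(X,Y)$ and $\E(X,Y)$ for the spaces of maps and of embeddings with the sup-metric, and we drop the superscript $u$ when the domain is compact. For a compact manifold $N$, $\HH_\partial(N)$ is the group of homeomorphisms fixing $\partial N$ pointwise. For a compact subset $K$ of a given manifold, $\G(K)$ is the group of homeomorphisms which are the identity outside $K$. Composition is continuous on spaces of uniformly continuous maps, and $\HH^u(M)$ is a topological group \cite[Section 2.3]{Ya1}.

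\subsection{Relatively compact families}

For a set $\Lambda$ and a metric space $T$, let $\ell(\Lambda,T)$ be the space of families $(t_a)_{a\in\Lambda}$ contained in some compact subset of $T$, with the sup-metric.

\begin{lemma}\label{lem_ell}
\begin{itemize}
\item[(1)] A map $g:T\to T'$ induces a map $\ell(\Lambda,T)\to\ell(\Lambda,T')$.
\item[(2)] If $U$ and $\Omega$ are compact metric spaces, a family in $\E(U,\Omega)$ is equi-uniform if and only if it lies in a compact subset of $\E(U,\Omega)$.
\item[(3)] If $T$ is an ANR, then so is $\ell(\Lambda,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For a compact set $K\subset T$ and $\e>0$, there is $\delta>0$ such that $d(g(t),g(t'))<\e$ whenever $t\in K$, $t'\in T$ and $d(t,t')<\delta$.

(2) An equi-uniform family has compact closure in $\mathcal C(U,\Omega)$ by the Arzel\`a--Ascoli theorem. The closure consists of embeddings, since an implication $d(u,v)\geq\e\Rightarrow d(f(u),f(v))\geq\delta$ passes to limits. Conversely, a compact set $\mathcal F$ of embeddings is equi-continuous, and $d(f(u),f(v))$ has a positive minimum on $\mathcal F\times\{(u,v)\mid d(u,v)\geq\e\}$.

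(3) The space $T$ is a retract of an open subset $V$ of a normed space $E$. By (1), $\ell(\Lambda,T)$ is a retract of $\ell(\Lambda,V)$, which is open in the normed space $\ell(\Lambda,E)$.
\end{proof}

\subsection{Uniformly Euclidean manifolds}

\begin{notation}\label{not}
In this subsection and in Sections 3 and 5, $M$ is uniformly Euclidean, $r$ and $\theta_a$ are as in Definition~\ref{def_UE}, and $s$ is a number with $0<10s<r$.
\end{notation}

The space $M$ is complete, since every $r$-ball lies in a compact set. Also, $\theta_a$ maps the open subset $\theta_a^{-1}(O_r(a))$ of $B$ homeomorphically onto $O_r(a)$, so on this subset $\partial B$ corresponds to $\partial M$.

\begin{lemma}\label{lem_color}
Every $s$-discrete set $\Lambda\subset M$ is a finite union of $10s$-discrete sets.
\end{lemma}

\begin{proof}
Cover $B$ by finitely many sets, say $p$, whose images under every $\theta_a$ have diameter less than $s$. Then each ball $C_{10s}(a)$ contains at most $p$ points of $\Lambda$. Color the points of $\Lambda$ one at a time with $p$ colors, so that points within distance $10s$ receive different colors.
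\end{proof}

Let $\Lambda\subset M$ be $10s$-discrete, and let $g=(g_a)\in\ell(\Lambda,\HH(B))$ satisfy $g_a\in\G(\theta_a^{-1}(C_{3s}(a)))$ for all $a$. Define $\gl(g):M\to M$ to be $\theta_ag_a\theta_a^{-1}$ on $C_{4s}(a)$ for $a\in\Lambda$, and the identity elsewhere.

\begin{lemma}\label{lem_glue}
The assignment $g\mapsto\gl(g)$ is a continuous homomorphism into $\HH^u(M)$.
\end{lemma}

\begin{proof}
It clearly preserves composition. The maps $\theta_ag_a^{\pm1}\theta_a^{-1}$ are equi-continuous by Lemma~\ref{lem_ell}\,(2). Two points at distance less than $s$ either lie in a common ball $C_{4s}(a)$ or are both fixed. Hence $\gl(g)^{\pm1}$ are uniformly continuous. Continuity in $g$ follows from the equi-continuity of the $\theta_a$.
\end{proof}

\subsection{The deformation theorem for compact sets}

We use \cite[Theorem 5.1]{EK} in the following form.

\begin{theorem}[Edwards--Kirby]\label{thm_EK}
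Let $L,K,U$ be compact subsets of a manifold $N$ with $L\subset\Int_NK$ and $K\subset\Int_NU$, and let $D,E$ be closed subsets with $D\subset\Int_NE$. There are a neighborhood $\U$ of $i_U$ in $\E_\ast(U,N;E)$ and a map $g:\U\times[0,1]\to\G(K)$ such that
\begin{itemize}
\item[(1)] $g_0(f)=g_t(i_U)=\id$, and $fg_1(f)=\id$ on $L$;
\item[(2)] $g_t(f)=\id$ on $D$, and also on $\partial N$ if $f=\id$ on $U\cap\partial N$.
\end{itemize}
\end{theorem}

The usual formulation (see \cite[Theorem 2.1]{Ya1}) gives a deformation $\psi_t(f)$ of $f$ through proper embeddings which agree with $f$ on $U-K$. We put $g_t(f)=f^{-1}\psi_t(f)$. This is possible because the image of $\psi_t(f)$ does not depend on $t$. Indeed, for $y\notin f(U-K)$, the set $\{t\mid y\in\psi_t(f)(K)\}$ is closed by compactness. It is open by invariance of domain, applied to $(u,t)\mapsto(\psi_t(f)(u),t)$ on $\Int_NU\times[0,1]$.

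\section{Deformation of uniform embeddings}

Two ideas in this section come from \cite[Section 3]{Ya1}: the use of the Arzel\`a--Ascoli theorem, and the sorting of charts into finitely many types. There the types are provided by the covering projection. Here we create them by enlarging all the relevant sets to unions of members of one finite cover of $B$.

\subsection{Discrete case}

\begin{lemma}\label{lem_step}
Let $\Lambda\subset M$ be $10s$-discrete, let $C_{3s}(\Lambda)\subset W$, and let $Y$ be a uniform neighborhood of $Z$. There are a neighborhood $\W$ of $i_W$ in $\E^u_\ast(W,M;Y)$ and a map $G:\W\times[0,1]\to\HH^u(M)$ such that
\begin{itemize}
\item[(1)] $G_0(h)=G_t(i_W)=\id$, and $hG_1(h)=\id$ on $C_{2s}(\Lambda)$;
\item[(2)] $G_t(h)=\id$ on $Z\cup(M-C_{3s}(\Lambda))$, and also on $\partial M$ if $h=\id$ on $W\cap\partial M$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,s]$ with $C_\eta(Z)\subset Y$. Take a finite closed cover of $B$ whose members have images of diameter at most $\eta/4$ under every $\theta_a$. For $A\subset B$ let $\St A$ be the union of the members which meet $A$. It is a compact neighborhood of $A$ in $B$. For $a\in\Lambda$ put
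\begin{gather*}
L_a=\St\theta_a^{-1}(C_{2s}(a)),\quad K_a=\St L_a,\quad U_a=\St K_a,\quad V_a=\St U_a,\\
D_a=\St\theta_a^{-1}(Z),\quad E_a=\St D_a.
\end{gather*}
Then $\theta_a(V_a)\subset C_{3s}(a)$ and $\theta_a(E_a)\subset Y$. Call this sextuple the \emph{type} of $a$. There are only finitely many types $\tau=(L,K,U,V,D,E)$. Let $\Lambda_\tau$ be the set of points of type $\tau$.

For each type, Theorem~\ref{thm_EK} with $N=B$ gives a map $g^\tau:\U_\tau\times[0,1]\to\G(K)$. We may take $\U_\tau$ to be the closed $\e$-neighborhood of $i_U$ in $\E_\ast(U,B;E)$, with one $\e$ for all types. Choose $\delta\in(0,s)$ so that every $\theta_a^{-1}$ sends $\delta$-close points to $\e$-close points, and let $\W$ be the open $\delta$-neighborhood of $i_W$.

For $h\in\W$ and $a\in\Lambda_\tau$ we have $h\theta_a(V)\subset O_r(a)$. Thus
\[ h_a=\theta_a^{-1}h\theta_a|_V\in\E_\ast(V,B;E) \]
is defined and is $\e$-close to the inclusion. The family $(h_a)_{a\in\Lambda_\tau}$ is equi-uniform, so its closure in $\E(V,B)$ is compact. An element $f$ of this closure fixes $V\cap E$ and maps $V\cap\partial B$ into $\partial B$. By invariance of domain it maps $\Int_BV-\partial B$ into $B-\partial B$. Hence $f|_U$ is proper and belongs to $\U_\tau$. This shows that
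\[ (h_a|_U)_{a\in\Lambda_\tau}\in\ell(\Lambda_\tau,\U_\tau). \]
This family depends continuously on $h$, because the $\theta_a^{-1}$ are equi-continuous. By Lemma~\ref{lem_ell}\,(1),
\[ \gamma^\tau_t(h)=\big(g^\tau_t(h_a|_U)\big)_{a\in\Lambda_\tau}\in\ell(\Lambda_\tau,\G(K)) \]
depends continuously on $(h,t)$. Define
\begin{equation}\label{eq_G}
G_t(h)=\prod_\tau\gl(\gamma_t^\tau(h)).
\end{equation}
The factors have disjoint supports. By Lemma~\ref{lem_glue}, $G$ is a map into $\HH^u(M)$. Conditions (1) and (2) follow from those of Theorem~\ref{thm_EK}.
\end{proof}

\subsection{General case}

\begin{proof}[\bf Proof of Theorem~\ref{thm_LD}]
Given $X,W',W,Z,Y$, choose $s$ so small that $C_{3s}(X)\subset W'$ and $C_s(Z)\subset Y$. Let $\Lambda$ be a maximal $s$-discrete subset of $X$, so that $X\subset C_s(\Lambda)$. By Lemma~\ref{lem_color}, $\Lambda$ is a union of $10s$-discrete sets $\Lambda_1,\dots,\Lambda_p$. Put $\eta=s/p$ and
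\[ A_i=Z\cup C_s(\Lambda_1\cup\dots\cup\Lambda_i),\quad Y_i=C_{(p-i)\eta}(A_i),\quad Z_i=C_{(p-i)\eta}(A_{i-1}), \]
where $A_0=Z$. Then $Y_0\subset Y$ and $X\subset Y_p$, and for $1\leq i\leq p$ we have
\[ Z\subset Z_i,\qquad C_\eta(Z_i)\subset Y_{i-1},\qquad Y_i\subset Z_i\cup C_{2s}(\Lambda_i). \]

Lemma~\ref{lem_step} for $(\Lambda_i,Y_{i-1},Z_i)$ gives a neighborhood $\W_i$ of $i_W$ in $\E^u_\ast(W,M;Y_{i-1})$ and a map $G^i$. Each $G^i_t(h)$ is the identity outside $W'$, and so it preserves $W$. Therefore $\phi^i_t(h)=hG^i_t(h)|_W$ is a homotopy in $\E^u_\ast(W,M;Z_i)$ satisfying (i), (iii) and (iv), and $\phi^i_1$ takes values in $\E^u_\ast(W,M;Y_i)$.

Since $\phi_1^i(i_W)=i_W$, we can shrink $\W_{p-1},\dots,\W_1$ in turn so that $\phi^i_1(\W_i)\subset\W_{i+1}$. Let $\W=\W_1\cap\E^u_\ast(W,M;Y)$, and let $\phi$ perform $\phi^1,\dots,\phi^p$ one after another. It satisfies (i), (iii) and (iv), and (ii) holds because $X\subset Y_p$.

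The case $X=W=M$, $Y=Z=\emptyset$ gives the local contractibility of $\HH^u(M)$.
\end{proof}

\section{Manifolds with a lower curvature bound}

In this section $M$ is a complete connected Riemannian $n$-manifold with sectional curvature bounded below. Every sequence $(M,x_i)$ has a subsequence which converges in the pointed Gromov--Hausdorff sense to an Alexandrov space of dimension at most $n$. The dimension is less than $n$ exactly when $\vol O_1(x_i)\to0$ along this subsequence \cite{BGP}.

\subsection{Noncollapsed case}

We use the pointed form of Perelman's stability theorem \cite[Theorem 7.11]{Ka}. Suppose that $n$-dimensional Alexandrov spaces $(X_i,x_i)$ with a common lower curvature bound converge to an $n$-dimensional space $(X,x)$, and let $R>0$. Then for large $i$ there are open embeddings $O_R(x)\to X_i$ whose distance from the given Hausdorff approximations tends to $0$.

\begin{proposition}\label{prop_noncollapsed}
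If $\inf_x\vol O_1(x)>0$, then $M$ is uniformly Euclidean.
\end{proposition}

\begin{proof}
The balls $C_1(x)$ are uniformly totally bounded, so they all embed isometrically in one compact metric space $\Omega$ \cite[Section 6]{Gr}. Let $\mathcal K$ be the closure of the set of the resulting pairs $(C_1(x),x)$ in $2^\Omega\times\Omega$, where $2^\Omega$ carries the Hausdorff metric. Then $\mathcal K$ is compact. Each $(A,a)\in\mathcal K$ is the closed unit ball of a pointed limit of $M$, and this limit has dimension $n$.

Let $\mathcal T$ be the set of triples $(A,a,\theta)\in\mathcal K\times\mathcal C(B,\Omega)$ such that $\theta$ is an embedding and
\[ \theta(B)\subset A\cap O_{1/2}(a),\qquad d(a,\theta(0))<d(a,\theta(\partial B)). \]
It is a $G_\delta$ subset, hence completely metrizable. By the stability theorem, $A\cap O_{1/2}(a)$ is homeomorphic to an open subset of $M$. Thus the projection $\mathcal T\to\mathcal K$ is onto.

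We claim that this projection is open. Let $(A,a,\theta)\in\mathcal T$ and $(A_i,a_i)\to(A,a)$ in $\mathcal K$. It suffices to lift a subsequence to one converging to $(A,a,\theta)$. After passing to a subsequence, the Alexandrov spaces containing the $A_i$ converge, and the unit ball of their limit is identified with $A$ compatibly with the convergence in $\Omega$. The stability theorem gives embeddings $\psi_i:A\cap O_{1/2}(a)\to A_i$ which converge uniformly in $\Omega$ to the inclusion. The triples $(A_i,a_i,\psi_i\theta)$ are the required lifts for large $i$.

Under an open surjection from a complete metric space, every compact set is the image of a compact set \cite[Chapter IX, \S2, Proposition 18]{Bo}. So some compact $\mathcal T_0\subset\mathcal T$ maps onto $\mathcal K$. For each $x\in M$ choose a triple of $\mathcal T_0$ over $(C_1(x),x)$. This gives embeddings $\theta_x:B\to M$, which are equi-uniform by Lemma~\ref{lem_ell}\,(2). The numbers $r_x=d(x,\theta_x(\partial B))$ have a positive lower bound, again by compactness. The ball $O_{r_x}(x)$ is connected, contains $\theta_x(0)$ and misses $\theta_x(\partial B)$. By invariance of domain it lies in $\theta_x(B)$.
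\end{proof}

\subsection{Collapsed case}\label{sec_collapse}

Now suppose that $(M,x_i)$ converges to $(A,a)$ with $k=\dim A<n$. Then the $x_i$ leave every compact set. In particular $M$ is noncompact, and so $k\geq1$. Put $m=n-k$ and $Q_c=[-c,c]^k$.

Moving the base points a bounded distance, we may assume that the tangent cone at $a$ is $\IR^k$. Multiplying the metric by a large constant does not affect (LD). Thus we may also assume that the curvature is at least $-1$, that it is at most $1$ if it is bounded above, and that a large ball about $a$ is as close as we wish to a Euclidean ball.

We apply the local fibration theorem (\cite{Ym}, \cite[Section 9]{BGP}). The distance functions from a strainer at $a$ form an almost isometric chart, and the corresponding smoothed functions on $M$ form a submersion which is proper over $Q_{20}$. For large $i$ this gives compact sets $N_i\subset M$ and trivial smooth bundles
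\[ f_i:N_i\approx F_i\times Q_{20}\longrightarrow Q_{20},\qquad f_i(x_i)=0, \]
whose fibers $F_i$ are closed connected $m$-manifolds, such that
\begin{equation}\label{eq_fib}
\tfrac12|f_i(x)-f_i(y)|\leq d(x,y)\leq2|f_i(x)-f_i(y)|+\e_i\quad(x,y\in N_i),
\end{equation}
where $\e_i\to0$. The frontier of $N_i$ is $f_i^{-1}(\partial Q_{20})$, so $O_{10}(x_i)\subset N_i$. After passing to a subsequence, the $N_i$ are at distance at least $1$ from each other.

The topology of the fibers is restricted by the following results. Part (1) is the generalized Margulis lemma of Kapovitch--Wilking \cite{KW}, as refined by Naber--Zhang \cite[Section 1.1 and Appendix A]{NZ}. Part (2) is \cite[Theorem 1.4]{HuW} with trivial orbifold groups. Part (3) follows from the last assertion of \cite[Theorem 1.1]{NZ}.

\begin{theorem}\label{thm_Margulis}
There is $\delta=\delta(n)>0$ with the following property. Suppose that $M$ has curvature at least $-1$, and that $O_{10}(x)$ is sufficiently close, in terms of $n$, to the ball of radius $10$ in $\IR^k$. For $y\in O_5(x)$ let $\Gamma(y)$ be the image of $\pi_1O_\delta(y)$ in $\pi_1O_{10}(x)$.
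\begin{itemize}
\item[(1)] $\Gamma(y)$ is virtually nilpotent, of Hirsch length at most $n-k$.
\item[(2)] If equality holds for all $y$, then some open set $U$ with $O_1(x)\subset U\subset O_{10}(x)$ is a bundle over an open ball whose fiber is an infranilmanifold.
\item[(3)] If the curvature is at most $1$, then the image of $\pi_1O_{1/4}(x)$ in $\pi_1O_2(x)$ contains a virtually nilpotent group of Hirsch length $n-k$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem_fiber}
For large $i$ the group $\pi_1F_i$ is virtually nilpotent, and either its Hirsch length is less than $m$ or $F_i$ is aspherical. If the curvature is bounded above, then $F_i$ is aspherical.
\end{lemma}

\begin{proof}
For large $i$ and $y\in O_5(x_i)$, the fiber through $y$ lies in $O_\delta(y)$. Its inclusion in $N_i$ is a homotopy equivalence, so $\pi_1F_i$ embeds in $\Gamma(y)$. By (1) it is virtually nilpotent, of Hirsch length at most $m$. If the length is $m$, then (2) gives an aspherical set $U$ with $f_i^{-1}(0)\subset U\subset N_i$. Then $F_i$ is a homotopy retract of $U$, and so it is aspherical.

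By \eqref{eq_fib}, the inclusion $O_{1/4}(x_i)\subset O_2(x_i)$ factors through $\{|f_i|<1/2\}\simeq F_i$. Under an upper curvature bound, (3) therefore forces the Hirsch length to be $m$.
\end{proof}

Next we extract from (LD) a property of the fiber alone. Put $J=[-1,1]$. For a closed manifold $F$ let
\[ \HH_j=\HH_\partial(F\times J^j)\qquad(j\geq0), \]
so that $\HH_0=\HH(F)$. We extend elements of $\HH_j$ by the identity to $F\times\IR^j$.

\begin{defn}
We call $F$ \emph{$k$-deformable} if for each $j=0,\dots,k$ there are $b>1$ and isotopies $\Theta_t(x)$ of $F\times\IR^j\times\IR^{k-j}$, depending continuously on $x\in\HH_j$, such that
\begin{itemize}
\item[(1)] $\Theta_0(x)=x\times\id$, and $\Theta_1(x)=\id$ on $F\times\IR^j\times J^{k-j}$;
\item[(2)] $\Theta_t(x)=\id$ outside $F\times[-b,b]^j\times\IR^{k-j}$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem_deformable}
If $M$ has {\rm (LD)}, then $F_i$ is $k$-deformable for large $i$.
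\end{lemma}

\begin{proof}
Fix $j$, and write points of $\IR^k$ as $(u,v)\in\IR^j\times\IR^{k-j}$. Let $W=\bigcup_iN_i$, let $f:W\to Q_{20}$ be the union of the $f_i$, and put
\begin{gather*}
X=f^{-1}(Q_3),\qquad W'=f^{-1}(Q_4),\\
Z=f^{-1}(Q_5\cap\{\|u\|_\infty\geq2\}),\qquad Y=f^{-1}(\{\|u\|_\infty\geq1\}).
\end{gather*}
For $j=0$ the last two sets are empty. By \eqref{eq_fib}, $W'$ and $Y$ are uniform neighborhoods of $X$ and $Z$ in $M$. Let $\W$ and $\phi$ be given by (LD).

For $x\in\HH_\partial(F_i\times J^j)$ and $\e\in(0,1)$, let $x_\e$ be the rescaled copy of $x$ supported in $F_i\times[-\e,\e]^j$. Let $h_x$ be $x_\e\times\id$ on $N_i$ and the identity on $W-N_i$. Then $h_x\in\E^u_\ast(W,M;Y)$, and $d(h_x,i_W)\leq4\e\sqrt k+\e_i$. So for small $\e$ and large $i$, all the $h_x$ lie in $\W$.

Each $\phi_t(h_x)$ is a homeomorphism of $W$. It preserves the component $N_i$, by continuity in $t$, and on $N_i$ it agrees with $x_\e\times\id$ outside $F_i\times Q_4$. Extend it by $x_\e\times\id$ to $F_i\times\IR^k$. The resulting isotopy is the identity where $\|u\|_\infty\geq2$, and at $t=1$ it is also the identity over $Q_3$. Rescaling $u$ by $1/\e$ gives $\Theta$.
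\end{proof}

Two consequences of $k$-deformability will be used.
\begin{itemize}
\item[(D1)] Every homeomorphism of $F$ is homotopic to the identity, and evaluation at a point, $\HH(F)\to F$, is null-homotopic.
\item[(D2)] $\HH_k$ is contractible.
\end{itemize}
For (D1), take $j=0$, restrict $\Theta$ to $F\times\{0\}$ and project to $F$. For (D2), take $j=k$. Then $\Theta$ is a null-homotopy of the inclusion $\HH_k\to\HH_\partial(F\times[-b,b]^k)$, which is a homotopy equivalence.

\subsection{Fibers of low dimension}

\begin{lemma}\label{lem_low}
Let $F$ be a closed connected $m$-manifold with virtually nilpotent fundamental group. Suppose that $1\leq m\leq3$, or that $m=4$ and $F$ is aspherical. Then {\rm (D1)} fails.
\end{lemma}

\begin{proof}
Suppose first that $F$ is not aspherical. By the classification of surfaces and the geometrization theorem, $F$ is $S^2$, $\IR P^2$, a spherical $3$-manifold, or one of the four closed $S^2\times\IR$-manifolds (see \cite{Sc}).

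A reflection of $S^2$ or $S^3$, and the interchange of the summands of $\IR P^3\#\IR P^3$, act nontrivially on homology. The orbit map $SO(3)\to\IR P^2$ is nontrivial on $\pi_3$. The other three $S^2\times\IR$-manifolds are mapping tori of periodic maps, so they carry circle actions with essential orbits. Finally let $F=S^3/\Gamma$ with $\Gamma\neq1$. We may assume $\Gamma\subset U(2)$, and $\Gamma$ is cyclic or contains $-1$ \cite[Section 4]{Sc}. In both cases a one-parameter subgroup commuting with $\Gamma$ passes through a nontrivial element of $\Gamma$. This again gives a circle action with essential orbits.

Now suppose that $F$ is aspherical. Then $F$ is homeomorphic to an infranilmanifold, by geometrization for $m=3$ and by \cite[Section 11.5]{FQ} for $m=4$. Write $F=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group and $\Gamma\subset G\rtimes\Phi$ projects onto the finite group $\Phi\subset\operatorname{Aut}G$. The center $V$ of $G$ is a vector space with the $\Phi$-invariant lattice $V\cap\Gamma$. If $V^\Phi\neq0$, then translation along a lattice vector of $V^\Phi$ gives a circle action with essential orbits. So assume $V^\Phi=0$.

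We claim that $\Phi$ acts through a $2$-group on some nonzero invariant rational subspace $V'\subset V$. Any invariant rational line will do. If $G$ is not abelian, the last nontrivial term of its lower central series is such a line, since $m\leq4$. If $G$ is abelian and $m\geq2$, the holonomy representation is reducible over $\IQ$ \cite{HS}. So there is an invariant rational line unless $V$ is a sum of two invariant rational planes.

In that case recall that finite subgroups of $GL_2(\IZ)$ have order $2^\alpha3^\beta$. If neither plane can serve as $V'$, then a Sylow $3$-subgroup of $\Phi$ acts nontrivially on both. A group is not the union of two proper subgroups, so a single element acts with order $3$ on both planes. It has no eigenvalue $1$, and hence an element of $\Gamma$ above it has a fixed point. This contradiction proves the claim.

The $2$-group fixes a nonzero element of $\frac12(V'\cap\Gamma)/(V'\cap\Gamma)$. Thus there is $z\in V-\Gamma$ with $z-g(z)\in\Gamma$ for all $g\in\Phi$. Translation by $z$ normalizes $\Gamma$ and induces a homeomorphism of $F$. If this were homotopic to the identity, then $\gamma^{-1}z$ would centralize $\Gamma$ for some $\gamma\in\Gamma$. But if $(l,g)\in G\rtimes\Phi$ centralizes $\Gamma$, then $g$ is an inner automorphism of $G$ of finite order. Hence $g=1$ and $l\in V^\Phi=0$. This would give $z=\gamma\in\Gamma$, a contradiction.
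\end{proof}

\subsection{Fibers of high dimension}

Let $F$ be a closed connected smooth $m$-manifold. The arguments of this subsection are low-degree instances of the comparison of concordance with isotopy described by Hatcher \cite{Ha}. The model for Lemma~\ref{lem_asph} is the $2$-torsion in the mapping class groups of tori, found by Hatcher and by Hsiang--Sharpe.

Let $\PP_j$ be the topological concordance space of $F\times J^j$. It consists of the homeomorphisms of $F\times J^{j+1}$ which are the identity on all faces except the top one, $u_{j+1}=1$. Restriction $\rho$ to the top face gives an exact sequence
\[ \pi_{q+1}\HH_j\xrightarrow{\ \lambda\ }\pi_q\HH_{j+1}\xrightarrow{\ \iota\ }\pi_q\PP_j\xrightarrow{\ \rho\ }\pi_q\HH_j. \]
For $j\geq1$ all these groups are abelian, and their sum is also given by juxtaposition along a factor $J$.

The suspension $\sigma:\PP_{j-1}\to\PP_j$ is defined as follows. Fill the square of the last two coordinates with the segments joining its bottom and sides to the midpoint of its top, and apply the given concordance along each segment.

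\begin{theorem}\label{thm_stab}
The suspension $\PP_j\to\PP_{j+1}$ is onto on $\pi_0$ if $m+j\geq6$, and onto on $\pi_1$ if $m+j\geq9$.
\end{theorem}

For smooth concordances, the first statement follows from the work of Hatcher--Wagoner and Igusa \cite{HaW, Ig1}. The second is a case of Igusa's stability theorem \cite{Ig2}, by which the suspension is $q$-connected in dimensions at least $\max\{2q+7,3q+4\}$. The topological statements follow, since in these dimensions the map from smooth to topological concordances is onto on $\pi_0$ and $\pi_1$ and is compatible with suspension \cite{BL1, BL2}.

Let $R$ be the involution of $\pi_q\HH_j$ $(j\geq1)$ induced by conjugation with the reflection of one coordinate of $J^j$. It does not depend on the coordinate, because $J^j$ is radially homeomorphic to a round ball and $SO(j)$ is connected. In particular $R\lambda=\lambda R$. The top of a suspended concordance consists of that concordance next to its mirror image. Hence $\Delta=\rho\sigma:\pi_0\PP_j\to\pi_0\HH_{j+1}$ satisfies
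\begin{equation}\label{eq_double}
R\Delta=\Delta,\qquad\Delta\iota=1+R.
\end{equation}
Moreover, we have the implication
\begin{equation}\label{eq_lift}
\sigma:\pi_q\PP_{j-1}\to\pi_q\PP_j\text{ is onto}\ \Longrightarrow\ (1-R)\,\pi_q\HH_{j+1}\subset\lambda(\pi_{q+1}\HH_j).
\end{equation}
Indeed, a suspended concordance commutes with the reflection of the $j$-th coordinate. So this reflection acts trivially on $\pi_q\PP_j$, and $\iota(1-R)=0$.

\begin{lemma}\label{lem_asph}
If $F$ is aspherical and $\pi=\pi_1F$ is virtually nilpotent, then $F$ is not $k$-deformable for any $k\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_low} we may assume $m\geq5$, so that $m+k\geq6$. Suppose that $F$ is $k$-deformable. By (D2), $\iota:\pi_0\HH_{k+1}\to\pi_0\PP_k$ is onto.

Since $F$ is aspherical and $k+1\geq2$, each $y\in\HH_{k+1}$ is homotopic to the identity relative to the boundary. Such a homotopy defines a homotopy equivalence of $F\times J^{k+2}$ which is a homeomorphism on the boundary. By the rigidity theorem of Farrell--Hsiang \cite[Theorem 5.1]{FH}, some homeomorphism has the same boundary values. Thus $y$ is the top of a concordance. Together with Theorem~\ref{thm_stab}, this shows that $\Delta:\pi_0\PP_k\to\pi_0\HH_{k+1}$ is onto.

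By \eqref{eq_double} we have $\Delta\iota\Delta=2\Delta$, and the left side is onto. So $\pi_0\HH_{k+1}$ is $2$-divisible. The same is then true of its quotient $\pi_0\PP_k$ and, by Theorem~\ref{thm_stab}, of the stable group $P=\varinjlim_j\pi_0\PP_j$.

On the other hand, $P$ is $\pi_2$ of the cofiber of the assembly map of spectra $F_+\wedge A(\ast)\to A(F)$ \cite[Theorems 0.1 and 0.2]{WJR}. The fiber of the linearization $A(F)\to K(\IZ\pi)$ is $1$-connected, and its $\pi_2$ is the $\mathbb F_2$-vector space on the conjugacy classes of $\pi$ \cite[Proposition 1.2]{Wd}. The same holds with a point in place of $F$. The assembly map $F_+\wedge K(\IZ)\to K(\IZ\pi)$ is an equivalence, since $\pi$ is torsion-free and virtually poly-$\IZ$ \cite{BFL}. Therefore
\[ P\cong\operatorname{coker}\big(\mathbb F_2\to\mathbb F_2[\text{conjugacy classes of }\pi]\big). \]
As $\pi\neq1$, this is a nonzero $\mathbb F_2$-vector space, and it is not $2$-divisible.
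\end{proof}

For the remaining fibers we use rational Pontryagin classes of topological manifolds. Let $\nu\geq1$ be the least integer with $p_1(F)^\nu=0$ in $H^\ast(F;\IQ)$. For $x\in\HH_3$ let $T(x)$ be the mapping torus of $x$, regarded as a homeomorphism of $F\times S^3$.

\begin{lemma}\label{lem_surgery}
Suppose $m\geq4$ and $\pi=\pi_1F$ is virtually nilpotent, of Hirsch length less than $m$. Then there is $x\in\HH_3$ with $p_1(T(x))^\nu\neq0$. No positive multiple of $[x]\in\pi_0\HH_3$ lies in $\rho(\pi_0\PP_3)$.
\end{lemma}

\begin{proof}
Let $w$ be the orientation character of $F$, and let $c:F\to B\pi$ be the classifying map. A subgroup of finite index in $\pi$ is the fundamental group of a nilmanifold of dimension less than $m$, or is trivial. Hence $H_m(\pi;\IQ^w)=0$.

We apply topological surgery \cite{Wl, KS} to $F\times J^4$ relative to its boundary. The group of normal invariants is $[F_+\wedge S^4,G/\mathrm{Top}]$. Write the total $L$-class of an element $\xi$ as $1+l(\xi)\times\omega$, where $\omega$ generates $H^4(S^4)$. Then $l$ is a rational isomorphism onto $H^{4\ast}(F;\IQ)$. The surgery obstruction is a homomorphism to $L^s_{m+4}(\IZ\pi,w)$. By the characteristic class formula \cite{TW}, it has finite order whenever
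\[ c_\ast\big(L(F)\,l(\xi)\cap[F]\big)=0\quad\text{in }H_\ast(\pi;\IQ^w). \]
Choose $\xi$ with $l(\xi)=b\,L(F)^{-1}$ for some rational $b\neq0$. The displayed class is then $b\,c_\ast[F]=0$. After replacing $\xi$ by a multiple, its obstruction vanishes.

Thus $\xi$ is realized by a simple homotopy equivalence $V\to F\times J^4$ which is a homeomorphism on the boundary. By the $s$-cobordism theorem we may identify $V$ with $F\times J^4$ so that this boundary map is the identity except on the top face. There it is an element $x\in\HH_3$.

Embed $J^4=J^3\times J$ in $S^3\times S^1$. Replacing $F\times J^4$ by $V$ in $F\times S^3\times S^1$ produces $T(x)$, together with a homotopy equivalence $T(x)\to F\times S^3\times S^1$ whose normal invariant is pulled back from $\xi$. Under this equivalence
\[ p_1(T(x))=p_1(F)\times1\pm3b\,(1\times\omega), \]
where $\omega$ now generates $H^4(S^3\times S^1)$. Since $\omega^2=0$, we get
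\[ p_1(T(x))^\nu=\pm3b\nu\,p_1(F)^{\nu-1}\times\omega\neq0. \]

For $e\geq1$, $T(x^e)$ is a finite covering of $T(x)$, so $p_1(T(x^e))^\nu\neq0$ as well. If $x^e$ were the top of a concordance, the mapping torus of that concordance would be an $h$-cobordism from $T(x^e)$ to $F\times S^3\times S^1$. This is impossible, since $p_1^\nu$ vanishes on the latter.
\end{proof}

\begin{lemma}\label{lem_nonasph}
Let $F$ be as in Lemma~\ref{lem_surgery}. Then $F$ is not $k$-deformable in each of the following cases: {\rm (1)} $k\geq3$; {\rm (2)} $k=2$ and $m\geq5$; {\rm (3)} $k=1$ and $m\geq9$.
\end{lemma}

\begin{proof}
Suppose that $F$ is $k$-deformable, and take $x$ from Lemma~\ref{lem_surgery}.

(1) The definition with $j=3$ gives an isotopy of $F\times S^3\times\IR^{k-3}$ from $x\times\id$ to a homeomorphism $g$ which is the identity on $F\times S^3\times J^{k-3}$. The mapping torus of $g$ is homeomorphic to $T(x)\times\IR^{k-3}$, so it has $p_1^\nu\neq0$. But it contains $F\times S^3\times(-1,1)^{k-3}\times S^1$ as an open subset, and the inclusion is a homotopy equivalence. Since $p_1^\nu=0$ on this subset, we have a contradiction.

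(2), (3) By Theorem~\ref{thm_stab} and \eqref{eq_lift} with $(q,j)=(0,2)$, we have $(1-R)[x]=\lambda y$ for some $y\in\pi_1\HH_2$. In case (2), $y=0$ by (D2). In case (3), \eqref{eq_lift} with $(q,j)=(1,1)$ shows that $(1-R)y$ comes from $\pi_2\HH_1$, which is zero by (D2). In both cases
\[ 0=\lambda(1-R)y=(1-R)^2[x]=2(1-R)[x]. \]
By \eqref{eq_double}, $4[x]=2(1+R)[x]=2\Delta\iota[x]$ lies in $\rho(\pi_0\PP_3)$. This contradicts Lemma~\ref{lem_surgery}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
Proposition~\ref{prop_noncollapsed} gives (a) $\Rightarrow$ (b). If $M$ is uniformly Euclidean, then so is $M\times\IR^2$. Hence (b) implies (c) and (d) by Theorem~\ref{thm_LD}.

Suppose that (a) fails. Then $M$ has a pointed limit $A$ with $1\leq\dim A<n$. Apply Section~\ref{sec_collapse} to $M\times\IR^2$ and its limit $A\times\IR^2$, for which $k\geq3$. By Lemma~\ref{lem_fiber}, for large $i$ one of Lemmas \ref{lem_low}, \ref{lem_asph} and \ref{lem_nonasph}\,(1) applies to $F_i$. So $F_i$ is not $k$-deformable, and (c) fails by Lemma~\ref{lem_deformable}.

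Now apply Section~\ref{sec_collapse} to $M$ itself. If $n\leq4$, then $m\leq3$ and Lemma~\ref{lem_low} applies. If the curvature is bounded above, then $F_i$ is aspherical and Lemma~\ref{lem_asph} applies. If $n=m+k\geq10$ and neither of these two lemmas applies, then Lemma~\ref{lem_nonasph} does. In each case (d) fails.
\end{proof}

\section{The topological type of groups of uniform homeomorphisms}

We return to Notation~\ref{not} and assume that $M$ is nonempty and $\partial M=\emptyset$. Then $\theta_a^{-1}(O_r(a))$ lies in the interior of $B$.

\subsection{The ANR property}

\begin{proposition}\label{prop_ANR}
The group $\HH^u(M)$ is an ANR if and only if $\HH(S^n)$ is an ANR.
\end{proposition}

\begin{proof}
The sphere is uniformly Euclidean. So it suffices to show that $\HH^u(M)$ is an ANR whenever $\HH^u(M')$ is an ANR for some nonempty metric $n$-manifold $M'$ without boundary.

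Let $K,U\subset\IR^n$ be compact with $K\subset\Int U$. We claim that the inclusion $\G(K)\to\G(U)$, restricted to a neighborhood of the identity, factors through an ANR. Regard $\IR^n$ as an open subset of $M'$. Apply Theorem~\ref{thm_EK} to compact neighborhoods $L'\subset K'\subset U'$ of the frontier of $U$, chosen so that $U'\cap K=\emptyset$. For $h$ in a small open neighborhood $T$ of the identity in $\HH^u(M')$, put $h'=hg_1(h|_{U'})$. This homeomorphism fixes $L'$ pointwise and is close to the identity. As $U-L'$ is at positive distance from $M'-U$, we have $h'(U)=U$. Let $\beta(h)\in\G(U)$ agree with $h'$ on $U$. Then $T$ is an ANR, $\beta$ is continuous, and $\beta(h)=h$ for $h\in T\cap\G(K)$. This proves the claim.

Now run the proof of Theorem~\ref{thm_LD} with $X=W=M$ and $Y=Z=\emptyset$. By \eqref{eq_G}, it expresses each $h$ near the identity of $\HH^u(M)$ as a finite product
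\[ h=\gl(\gamma_1(h))\cdots\gl(\gamma_q(h)),\qquad\gamma_l(h)\in\ell(\Lambda_l,\G(K_l)). \]
The $\gamma_l$ are continuous and send the identity to the identity. Each $K_l$ has a compact neighborhood $U_l$ in the interior of $B$ such that $\gl$ is defined on $\ell(\Lambda_l,\G(U_l))$.

Let $T_l$ be the ANR given by the claim for $(K_l,U_l)$. By Lemma~\ref{lem_ell}, $T_\ast=\prod_l\ell(\Lambda_l,T_l)$ is an ANR. The same lemma shows that, for a small open neighborhood $\mathcal N$ of the identity, the inclusion $\mathcal N\to\HH^u(M)$ factors as $\mathcal N\to T_\ast\xrightarrow{\beta_\ast}\HH^u(M)$. So $\mathcal N$ is homeomorphic to a retract of the open set $\beta_\ast^{-1}(\mathcal N)$, and it is an ANR. By translation $\HH^u(M)$ is locally an ANR, and hence it is an ANR by Hanner's theorem.
\end{proof}

\subsection{An $\ell_\infty$-factor}

The next lemma is a uniform version of the reparametrization argument of Geoghegan \cite{Ge} and Keesling \cite{Ke}. We use Toru\'nczyk's theorem that infinite-dimensional Banach spaces of the same density are homeomorphic (see \cite{Sa}).

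\begin{lemma}\label{lem_factor}
If $M$ is noncompact, then some open neighborhood of the identity in $\HH^u(M)$ is homeomorphic to $S\times\ell_\infty$ for some space $S$.
\end{lemma}

\begin{proof}
Since $M$ is complete and noncompact, it contains an infinite $10s$-discrete set $\Lambda$ when $s$ is small. By equi-continuity, the sets $\theta_a^{-1}(C_s(a))$ contain round balls of a fixed radius. After passing to an infinite subset of $\Lambda$, they all contain a common $n$-cell. Write this cell as a join $I\ast S^{n-2}$, where $I=[0,1]$. Taking the join with the identity extends the elements of $\HH_\partial(I)$ to homeomorphisms supported in the cell. By Lemma~\ref{lem_glue} we obtain a continuous homomorphism of topological groups
\[ e:\Gamma=\ell(\Lambda,\HH_\partial(I))\longrightarrow\HH^u(M). \]

Let $w$ be a Whitney map for $B$. This is a continuous function on the nonempty compact subsets of $B$ which vanishes on points and is strictly increasing under inclusion. Define
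\[ \mu:\E(I,B)\to\HH_\partial(I),\qquad\mu(\alpha)(t)=\frac{w(\alpha([0,t]))}{w(\alpha(I))}. \]
This is continuous, and $\mu(\alpha u)=\mu(\alpha)u$ for $u\in\HH_\partial(I)$.

Let $\mathcal O$ be the set of $h\in\HH^u(M)$ with $\sup\{d(h\theta_a(t),a)\mid a\in\Lambda,\ t\in I\}<r$. It is an open neighborhood of the identity, and $\mathcal O\,e(\Gamma)=\mathcal O$. By Lemma~\ref{lem_ell}\,(1) and (2), the formula
\[ \bar\mu(h)=\big(\mu(\theta_a^{-1}h\theta_a|_I)\big)_{a\in\Lambda} \]
defines a map $\bar\mu:\mathcal O\to\Gamma$. It satisfies $\bar\mu(h\,e(u))=\bar\mu(h)u$. Hence
\[ h\longmapsto\big(h\,e(\bar\mu(h))^{-1},\ \bar\mu(h)\big) \]
is a homeomorphism from $\mathcal O$ onto $\bar\mu^{-1}(1)\times\Gamma$.

By Anderson's theorem $\HH_\partial(I)\approx\ell_2$ (see \cite{Ke}), and so $\Gamma\approx\ell(\Lambda,\ell_2)$. This is a Banach space of density $2^{\aleph_0}$, and hence it is homeomorphic to $\ell_\infty$.
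\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_type}]
An $\ell_\infty$-manifold is an ANR, so one implication follows from Proposition~\ref{prop_ANR}.

Conversely, suppose that $\HH(S^n)$ is an ANR. Then so is $\HH^u(M)$. This group has cardinality $2^{\aleph_0}$, and it is complete in the compatible metric $\min\{1,d(f,g)+d(f^{-1},g^{-1})\}$. The space $S$ of Lemma~\ref{lem_factor} is a retract of an open subset of this group. So it is a completely metrizable ANR of weight at most $2^{\aleph_0}$. By Toru\'nczyk's factor theorem (see \cite{Sa}), the product of such a space with $\ell_\infty$ is an $\ell_\infty$-manifold. Thus a neighborhood of the identity is an $\ell_\infty$-manifold, and by translation so is $\HH^u(M)$.
\end{proof}

\end{document}
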